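\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}_1(\RR^d)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dt}{\Delta t}
\newcommand{\Dx}{\Delta x}
\newcommand{\Cb}{C_{\mathrm b}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}

\title[A short convergence proof for a LG scheme for MFGs]{A short convergence proof for a Lagrange--Galerkin scheme for first order mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
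Carlini, Silva, and Zorkot proved that a semi-Lagrangian/Lagrange--Galerkin discretization of first order mean field games with non-local couplings converges in every space dimension. We give a short, self-contained proof of their theorem. It rests on an exactly semiconcave extension of the discrete value function and on one monotonicity inequality for the discrete flow. Their condition $\Dt=O(\eps^2)$ between the time step and the regularization parameter is replaced by the weaker condition $\Dx=O(\eps^2)$.
\end{abstract}

\maketitle

{\small\noindent{\bf AMS-Subject Classification:} 91A16, 49N80, 35Q89, 65M12.}

\section{Introduction}

Mean Field Games (MFGs), which originate in the works of Lasry and Lions~\cite{LL} and of Huang, Malham\'e, and Caines~\cite{HMC}, model equilibria among a continuum of identical players. When the dynamics are deterministic, an equilibrium is described by a Hamilton--Jacobi--Bellman (HJB) equation coupled with a continuity equation:
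\begin{equation}\label{MFG}\tag{MFG}
\begin{aligned}
-\partial_t v+H(x,D_xv)&=F(x,m(t)), & v(T,\cdot)&=G(\cdot,m(T)),\\
\partial_t m-\operatorname{div}\big(D_pH(x,D_xv)\,m\big)&=0, & m(0)&=m_0^*,
\end{aligned}
\end{equation}
in $]0,T[\times\RR^d$. The velocity field is in general discontinuous, and this is the main obstacle to the numerical analysis of~\eqref{MFG}.

A semi-discrete approximation was analyzed in~\cite{CamS}, and a fully discrete semi-Lagrangian one, with convergence for $d=1$, in~\cite{CS}. Carlini, Silva, and Zorkot~\cite{CSZ} obtained convergence for every $d$ by treating the continuity equation with a Lagrange--Galerkin (LG) scheme (see~\cite{MPS,PT}) driven by a mollified discrete value function. Carlini, Coscetti, and Silva~\cite{CCS} have since adapted this method to compact control sets and time-measurable data, by means of $L^1$-viscosity solutions and Clarke's calculus. That setting is not considered here. Other schemes are known to converge to Lagrangian equilibria~\cite{HS,GMS} or to weak solutions defined by monotonicity~\cite{CC}.

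This article gives a simpler proof of the main result of~\cite{CSZ}, namely its Theorem~5.2, for the same scheme and the same data, and with all of its conclusions. The outline, compactness together with a uniform $L^\pp$ bound, is that of~\cite{CSZ}. The three substantial steps are done differently.

\begin{enumerate}[(a)]
\item \emph{The Hessian bound.} In~\cite{CSZ}, semiconcavity along lattice vectors is turned into approximate semiconcavity of the mollified function, following~\cite{ACC}, and then into a Hessian bound by a fourth order expansion. We run the scheme on all translates of the grid at once. The resulting function is exactly semiconcave and lies within $O(\Dx)$ of the interpolant, so the bound follows by differentiating the mollifier twice.
\item \emph{The convergence of the value function.} The same function is compared directly with the dynamic programming principle. This replaces the relaxed limits of~\cite{BS} and the comparison principle on which they depend.
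\item \emph{The $L^\pp$ bound.} In~\cite{CSZ}, the discrete flow is treated as a perturbation of the identity of size $\Dt/\eps$. One proves injectivity, expands the determinant, estimates a trace, argues by duality, and lets $\pp\to\infty$ for bounded data. Here a single inequality, obtained from $D_aL(x,D_pH(x,p))=p$, gives both the injectivity and the Jacobian bound. It requires no relation between $\Dt$ and $\eps$.
\end{enumerate}

Several of the underlying ideas are known. Posing a monotone scheme at every point of the space is customary in error analysis~\cite{BJ}, and it is combined with semiconcavity in~\cite{LT,BC}. Comparison through dynamic programming is classical (see~\cite{FF}). For $H=|p|^2/2$, the fact that semiconcavity prevents the flow from concentrating mass is used in~\cite{Card,CamS}, and general Hamiltonians are treated in continuous time in~\cite{FS}. Lemma~\ref{lem:flow} below is a one-step version of this fact, in the metric given by $D^2_{aa}L$. No result of these works, or of~\cite{CSZ}, is needed in our proofs.

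Section~\ref{sec:prel} contains the assumptions and the notion of solution. Steps (a) and (b) are carried out in Section~\ref{sec:hjb}, and step (c) in Section~\ref{sec:lg}. In Section~\ref{sec:mfg} we solve the coupled scheme and prove the main result, Theorem~\ref{th:main}. The appendix recalls why optimal controls are bounded. Statements of~\cite{CSZ} are numbered as in its arXiv version of March 2023.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $B_r$ for the open Euclidean ball of radius $r$ centered at $0$, and $I_d$ for the identity matrix. The set $\PP$ of probability measures with finite first moment carries the Wasserstein distance $d_1$. An absolutely continuous measure is identified with its density, and $\Phi\sharp\nu$ is the image of $\nu$ under $\Phi$.

For $M>0$, let $\K(M)$ be the set of functions $f\colon\RR^d\to\RR$ such that, for all $x,y\in\RR^d$,
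\[
|f(x)|\le M,\qquad |f(x)-f(y)|\le M|x-y|,\qquad f(x+y)-2f(x)+f(x-y)\le M|y|^2 .
\]
This set is stable under translations, averages, and pointwise infima, and $\K(M)+\K(M')\subset\K(M+M')$. If $f\in\K(M)$ is of class $C^2$, then $|Df|\le M$ and $D^2f\le MI_d$.

\subsection{Assumptions}
The following hypotheses, which are those of~\cite{CSZ}, are in force throughout.
\begin{enumerate}[\bf(H1)]
\item $H(x,p)=\sup_{a\in\RR^d}\big(\langle a,p\rangle-L(x,a)\big)$, where $L\in C^2(\RR^d\times\RR^d)$ is bounded from below and, for some $C_L,\lambda>0$,
\[
L,\ |D_xL|\le C_L(1+|a|^2),\qquad D^2_{xx}L\le C_L(1+|a|^2)I_d,\qquad D^2_{aa}L\ge\lambda I_d .
\]
\item $F,G\colon\RR^d\times\PP\to\RR$ are continuous, and there is $M_0>0$ such that $F(\cdot,\nu)$ and $G(\cdot,\nu)$ belong to $\K(M_0)$ for all $\nu\in\PP$.
\item $m_0^*$ is a compactly supported probability density in $L^\pp(\RR^d)$, for some $\pp\in\,]1,\infty]$.
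\end{enumerate}

By strong convexity, $L(x,a)\ge 2L(x,a/2)-L(x,0)+\lambda|a|^2/4\ge\lambda|a|^2/4-C$. The supremum in (H1) is therefore attained at a single point, which is $D_pH(x,p)$. The optimality condition and a comparison with $a=0$ give
\begin{equation}\label{eq:legendre}
D_aL\big(x,D_pH(x,p)\big)=p,\qquad |D_pH(x,p)|\le C(1+|p|).
\end{equation}
By the implicit function theorem, $D_pH$ is of class $C^1$.

\subsection{The mean field games system}
For $\mu\in C([0,T];\PP)$, the viscosity solution of the HJB equation in~\eqref{MFG}, with $\mu$ in place of $m$, is the value function (see~\cite{BCD})
\begin{equation}\label{eq:value}
v[\mu](t,x)=\inf_{\alpha\in L^2([t,T];\RR^d)}\Big\{\int_t^T\big(L(X(s),\alpha(s))+F(X(s),\mu(s))\big)\dd s+G(X(T),\mu(T))\Big\},
\end{equation}
where $X(s)=x-\int_t^s\alpha$. We take~\eqref{eq:value} as the definition of $v[\mu]$. The next standard fact supplies a constant that enters the scheme. It is proved in the appendix.

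\begin{proposition}\label{prop:value}
The function $v[\mu]$ is Lipschitz. There is $\Cb>0$, independent of $(\mu,t,x)$, such that the infimum in~\eqref{eq:value} is unchanged if one imposes $|\alpha|\le\Cb$.
\end{proposition}

We fix any such $\Cb$. As in~\cite{CSZ}, a pair $(v^*,m^*)$ \emph{solves}~\eqref{MFG} if $m^*\in C([0,T];\PP)\cap L^\pp([0,T]\times\RR^d)$, $v^*=v[m^*]$, and, for all $\varphi\in C_0^\infty(\RR^d)$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int_{\RR^d}\varphi\,\big(m^*(t)-m_0^*\big)\dd x+\int_0^t\!\!\int_{\RR^d}\big\langle D\varphi,D_pH(x,D_xv^*(s,x))\big\rangle\,m^*(s,x)\dd x\dd s=0 .
\end{equation}

\section{The semi-Lagrangian scheme for the HJB equation}\label{sec:hjb}

Let $\Delta=(\Dt,\Dx,\eps)\in\,]0,\infty[^3$, where $\Dt=T/N$ for an integer $N$, and set $t_k=k\Dt$ and $x_i=i\Dx$ for $i\in\ZZ^d$. We fix $c>0$ and always assume that
\begin{equation}\label{eq:mesh}
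\Dx\le c\,\Dt\qquad\text{and}\qquad\Dx\le c\,\eps^2 .
\end{equation}
We also fix a smooth probability density $\rho$ with integrable first and second derivatives (see Remark~\ref{rem:rho}), and put $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$. The letter $C$ and the symbol $O(\cdot)$ involve constants that may depend on the data, $\Cb$, $c$, and $\rho$, but not on $\mu$ or $\Delta$.

Let $\beta_i(z)=\prod_{l=1}^d\max\{0,1-|z_l/\Dx-i_l|\}$, and let $I[\phi]=\sum_i\phi_i\beta_i$ be the interpolant of a grid function $\phi$. The $\beta_i$ are nonnegative, their sum is $1$, and $\beta_i(z)=0$ if $|z-x_i|>\sqrt d\,\Dx$. Hence
\begin{equation}\label{eq:interp}
\Big|\sum_j\beta_j(z)f(x+x_j)-f(x+z)\Big|\le M\sqrt d\,\Dx\quad\text{for all }f\in\K(M),\ x,z\in\RR^d .
\end{equation}
Given $\mu\in C([0,T];\PP)$, the scheme is $v_{N,i}=G(x_i,\mu(T))$ and, for $0\le k<N$,
\begin{equation}\label{eq:SL}
v_{k,i}=\min_{|a|\le\Cb}\big\{\Dt\,L(x_i,a)+I[v_{k+1}](x_i-\Dt\,a)\big\}+\Dt\,F(x_i,\mu(t_k)).
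\end{equation}
Let $\lfloor t\rfloor$ be the largest $t_k\le t$. The regularized discrete value function is
\[
v^\Delta[\mu](t,\cdot)=\rho_\eps*I[v_k]\qquad\text{if }\lfloor t\rfloor=t_k .
\]

To study it, we define functions on the whole of $\RR^d$ by $w_N=G(\cdot,\mu(T))$ and
\begin{equation}\label{eq:w}
w_k(x)=\min_{|a|\le\Cb}\Big\{\Dt\,L(x,a)+\sum_j\beta_j(-\Dt\,a)\,w_{k+1}(x+x_j)\Big\}+\Dt\,F(x,\mu(t_k)).
\end{equation}
The point of this definition is that the weights $\beta_j(-\Dt\,a)$ do not depend on $x$.

\begin{proposition}\label{prop:hess}
The following hold for all $k$ and $t$.
\begin{enumerate}[\rm(i)]
\item $w_k\in\K(C)$ and $\|I[v_k]-w_k\|_\infty\le C\Dx$.
\item $v^\Delta[\mu](t,\cdot)$ is of class $C^2$, with $|D_xv^\Delta[\mu]|\le C$ and $D_x^2v^\Delta[\mu]\le CI_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (H1), there is $M_1$ such that $L(\cdot,a)\in\K(M_1)$ whenever $|a|\le\Cb$. The stability properties of $\K$ and backward induction give $w_k\in\K\big(M_0+(T-t_k)(M_0+M_1)\big)$. Since $\beta_{i+j}(x_i+z)=\beta_j(z)$, formula~\eqref{eq:w} at $x=x_i$ is~\eqref{eq:SL}, and so $w_k(x_i)=v_{k,i}$. It remains to apply~\eqref{eq:interp} with $x=0$.

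(ii) Write
\[
v^\Delta[\mu](t_k,\cdot)=\rho_\eps*w_k+\rho_\eps*(I[v_k]-w_k).
\]
Both terms are of class $C^2$, and the first belongs to $\K(C)$. For $\ell=1,2$, the derivatives of order $\ell$ of the second are bounded by $C\Dx\,\|D^\ell\rho_\eps\|_{L^1}\le C\Dx/\eps^\ell$, which is bounded by~\eqref{eq:mesh}.
\end{proof}

\begin{proposition}\label{prop:conv}
Suppose that $\mu_n\to\mu$ in $C([0,T];\PP)$, $\Delta_n\to0$, and $\Dx_n=o(\Dt_n)$. Set $v^n=v^{\Delta_n}[\mu_n]$ and $v=v[\mu]$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $v^n\to v$ uniformly on compact subsets of $[0,T]\times\RR^d$.
\item For every $t\in[0,T]$, $D_xv^n(t,\cdot)\to D_xv(t,\cdot)$ almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We drop the index $n$ from $\Dt$, $\Dx$, $\eps$, and $w_k$. Fix $r>0$, let $r_k=r+\Cb t_k$, and set
\begin{align*}
e_k&=\sup_{|x|\le r_k}|w_k(x)-v(t_k,x)|,\\
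\omega_n&=\sup_{|x|\le r_N,\ |t-s|\le\Dt}|F(x,\mu_n(t))-F(x,\mu(s))| .
\end{align*}
The curves $\mu_n$ and $\mu$ take their values in one compact subset of $\PP$. By uniform continuity of $F$ and $G$ on compact sets, $\omega_n\to0$ and $e_N\to0$.

Let $k<N$ and $|x|\le r_k$. In the dynamic programming principle on $[t_k,t_{k+1}]$, with $|\alpha|\le\Cb$, replace $X(s)$ by $x$ and $\mu(s)$ by $\mu_n(t_k)$ in the running cost. This gives
\begin{multline*}
v(t_k,x)=\inf_{|\alpha|\le\Cb}\Big\{\int_{t_k}^{t_{k+1}}L(x,\alpha(s))\dd s+v\Big(t_{k+1},x-\int_{t_k}^{t_{k+1}}\alpha(s)\dd s\Big)\Big\}\\
+\Dt\,F(x,\mu_n(t_k))+O(\Dt^2+\Dt\,\omega_n).
\end{multline*}
By Jensen's inequality, the infimum can be restricted to constant controls. On the other hand, \eqref{eq:interp} and~\eqref{eq:w} give
\[
w_k(x)=\min_{|a|\le\Cb}\big\{\Dt\,L(x,a)+w_{k+1}(x-\Dt\,a)\big\}+\Dt\,F(x,\mu_n(t_k))+O(\Dx).
\]
Since $|x-\Dt\,a|\le r_{k+1}$, subtraction yields $e_k\le e_{k+1}+C(\Dt^2+\Dt\,\omega_n+\Dx)$. Therefore
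\[
\max_ke_k\le e_N+C\Big(\Dt+\omega_n+\frac{\Dx}{\Dt}\Big)\longrightarrow0 .
\]
Assertion (i) follows, because $v$ is Lipschitz in time and, by Proposition~\ref{prop:hess}(i),
\[
\max_k\|v^n(t_k,\cdot)-w_k\|_\infty\le C\Dx+C\int_{\RR^d}\min\{1,\eps|y|\}\rho(y)\dd y\longrightarrow0 .
\]

(ii) We use the usual argument for semiconcave functions (see~\cite{CanS}). By Rademacher's theorem, it suffices to consider a point $x$ at which $v(t,\cdot)$ is differentiable. By Proposition~\ref{prop:hess}(ii), the sequence $D_xv^n(t,x)$ is bounded and
\[
v^n(t,x+y)\le v^n(t,x)+\langle D_xv^n(t,x),y\rangle+C|y|^2\quad\text{for all }y\in\RR^d .
\]
Each cluster point $p$ of this sequence thus satisfies $v(t,x+y)\le v(t,x)+\langle p,y\rangle+C|y|^2$ for all $y$. This forces $p=D_xv(t,x)$.
\end{proof}

\begin{remark}\label{rem:rho}
The integrability of $D\rho$ and $D^2\rho$ is not stated in~\cite{CSZ}, but it follows from the bounds $\|D^\ell(\rho_\eps*f)\|_\infty\le c_\ell\,\eps^{1-\ell}$, for $\|f\|_{W^{1,\infty}}\le1$, on which that paper relies. Indeed, if $\psi\in C_0^\infty(\RR^d)$ and $|\psi|\le1$, the bounded solution of $f-\operatorname{Tr}D^2f=\psi$ satisfies $\|f\|_{W^{1,\infty}}\le C$. Hence $\|D^\ell\rho*\psi\|_\infty\le C(c_\ell+c_{\ell+2})$, and $D^\ell\rho\in L^1$ by duality.
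\end{remark}

\section{The Lagrange--Galerkin scheme for the continuity equation}\label{sec:lg}

\subsection{The approximation}
Let $E_i=x_i+[-\Dx/2,\Dx/2[^d$. For $\nu\in\PP$, let $\Pi\nu$ be the probability density equal to $\nu(E_i)/(\Dx)^d$ on each $E_i$. The operator $\Pi$ moves mass only inside each cell, and it acts on densities by averaging. Thus
\begin{equation}\label{eq:Pi}
d_1(\Pi\nu,\nu)\le\sqrt d\,\Dx\qquad\text{and}\qquad\|\Pi f\|_{L^\pp}\le\|f\|_{L^\pp}.
\end{equation}
Given $\mu\in C([0,T];\PP)$, define
\[
b_k(x)=D_pH\big(x,D_xv^\Delta[\mu](t_k,x)\big),\qquad\Phi_k(x)=x-\Dt\,b_k(x).
\]
The LG scheme is
\begin{equation}\label{eq:LG}
m_0=\Pi m_0^*,\qquad m_{k+1}=\Pi(\Phi_k\sharp m_k)\quad\text{for }0\le k<N .
\end{equation}
In terms of the values $m_{k,i}$ on the cells and the Lebesgue measure $\mathcal L^d$, this is the formula of~\cite{PT,CSZ}:
\[
m_{k+1,i}=\frac1{(\Dx)^d}\sum_jm_{k,j}\,\mathcal L^d\big(E_j\cap\Phi_k^{-1}(E_i)\big).
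\]
We denote by $\mm^\Delta[\mu]$ the curve that equals $m_k$ at $t_k$ and is affine on each $[t_k,t_{k+1}]$.

\subsection{Properties of the scheme}
The $L^\pp$ bound comes from the following lemma, which needs no lower bound on $D^2u$.

\begin{lemma}\label{lem:flow}
For all $M,R>0$ there is $\kappa>0$ with the following property. Let $u\in C^2(\RR^d)$ satisfy $|Du|\le M$ and $D^2u\le MI_d$, let $0<h<1/\kappa$, and set $\Phi(x)=x-hD_pH(x,Du(x))$. If $f\in L^\pp(\RR^d)$ is a probability density vanishing outside $B_R$, then $\Phi\sharp f$ has a density and
\[
\|\Phi\sharp f\|_{L^\pp}\le(1-\kappa h)^{-d}\|f\|_{L^\pp}.
\]
\end{lemma}

\begin{proof}
The field $b=D_pH(\cdot,Du)$ is of class $C^1$. By~\eqref{eq:legendre}, $|b|\le C(1+M)$ and $D_aL(x,b(x))=Du(x)$. Let $K$ bound $\|D^2_{xa}L(x,a)\|$ for $|x|\le R$ and $|a|\le C(1+M)$, and set $\kappa=(M+K)/\lambda$ and $\theta=1-\kappa h$. For $x,y\in B_R$, the symmetric matrix
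\[
A=\int_0^1D^2_{aa}L\big(x,\,s\,b(x)+(1-s)\,b(y)\big)\dd s\ \ge\ \lambda I_d
\]
satisfies
\begin{align*}
A\big(b(x)-b(y)\big)&=D_aL(x,b(x))-D_aL(x,b(y))\\
&=\big[Du(x)-Du(y)\big]+\big[D_aL(y,b(y))-D_aL(x,b(y))\big].
\end{align*}
Hence $\langle A(b(x)-b(y)),x-y\rangle\le(M+K)|x-y|^2\le\kappa\langle A(x-y),x-y\rangle$, that is,
\begin{equation}\label{eq:key}
\big\langle A\big(\Phi(x)-\Phi(y)\big),x-y\big\rangle\ge\theta\,\big\langle A(x-y),x-y\big\rangle .
\end{equation}

In particular, $\Phi$ is injective on $B_R$. Now take $y=x-\delta\xi$ in~\eqref{eq:key}, divide by $\delta^2$, and let $\delta\to0$. With $A_0=D^2_{aa}L(x,b(x))$, we obtain $\langle A_0D\Phi(x)\xi,\xi\rangle\ge\theta\langle A_0\xi,\xi\rangle$ for all $\xi\in\RR^d$. Equivalently, $Q=A_0^{1/2}D\Phi(x)A_0^{-1/2}$ satisfies $\langle Q\eta,\eta\rangle\ge\theta|\eta|^2$ for all $\eta\in\RR^d$. The singular values of $Q$ are then at least $\theta$, so that
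\[
|\det D\Phi(x)|=|\det Q|\ge\theta^d .
\]
By the change of variables formula, $\Phi\sharp f$ has the density $(f/|\det D\Phi|)\circ\Phi^{-1}$ on $\Phi(B_R)$. Its $L^\pp$ norm is at most $\theta^{-d(1-1/\pp)}\|f\|_{L^\pp}$, also when $\pp=\infty$.
\end{proof}

\begin{proposition}\label{prop:lg}
There are $R,\tau>0$, independent of $\mu$ and $\Delta$, such that, if $\Dt\le\tau$, the curve $\mm=\mm^\Delta[\mu]$ has the following properties for all $s,t\in[0,T]$.
\begin{enumerate}[\rm(i)]
\item $\mm(t)$ is a probability density vanishing outside $B_R$.
\item $d_1(\mm(t),\mm(s))\le C|t-s|$.
\item $\|\mm(t)\|_{L^\pp}\le C\|m_0^*\|_{L^\pp}$.
\item For every $\varphi\in C_0^\infty(\RR^d)$, with a constant that also depends on $\varphi$,
\begin{multline*}
\int_{\RR^d}\varphi\,\big(\mm(t)-m_0^*\big)\dd x+\int_0^t\!\!\int_{\RR^d}\big\langle D\varphi,D_pH(x,D_xv^\Delta[\mu](s,x))\big\rangle\,\mm(\lfloor s\rfloor,x)\dd x\dd s\\
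=O\Big(\Dt+\frac{\Dx}{\Dt}\Big).
\end{multline*}
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:hess}(ii) and~\eqref{eq:legendre}, $|b_k|\le C$. One step of~\eqref{eq:LG} thus moves mass by at most $C\Dt+\sqrt d\,\Dx=O(\Dt)$, which proves (i) and (ii).

Apply Lemma~\ref{lem:flow} with this $R$, $u=v^\Delta[\mu](t_k,\cdot)$, $h=\Dt$, and the constant $M$ given by Proposition~\ref{prop:hess}(ii). Set $\tau=1/(2\kappa)$. Together with~\eqref{eq:Pi}, the lemma yields
\[
\|m_k\|_{L^\pp}\le(1-\kappa\Dt)^{-dk}\|m_0^*\|_{L^\pp}\le e^{2d\kappa T}\|m_0^*\|_{L^\pp},
\]
and (iii) follows by convexity of the norm.

Finally, for $s\in\,]t_k,t_{k+1}[$, estimate~\eqref{eq:Pi} and Taylor's formula give
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\int_{\RR^d}\varphi\,\mm(s)\dd x
&=\int_{\RR^d}\frac{\varphi\circ\Phi_k-\varphi}{\Dt}\,m_k\dd x+O\Big(\frac{\Dx}{\Dt}\Big)\\
&=-\int_{\RR^d}\langle D\varphi,b_k\rangle\,m_k\dd x+O\Big(\Dt+\frac{\Dx}{\Dt}\Big).
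\end{align*}
Integrating over $[0,t]$ and using $d_1(m_0,m_0^*)\le\sqrt d\,\Dx$, we obtain (iv).
\end{proof}

\section{The scheme for the mean field games system}\label{sec:mfg}

The discrete counterpart of~\eqref{MFG} consists in finding $\mu\in C([0,T];\PP)$ such that
\begin{equation}\label{MFGD}\tag{$\mathrm{MFG}^\Delta$}
\mu=\mm^\Delta[\mu].
\end{equation}
In~\cite{CSZ} the unknown is the array of cell values of $\mu$ at the times $t_0,\dots,t_N$, and~\eqref{MFGD} is the equation satisfied by its piecewise affine extension. The cells are closed there. This makes no difference, since $\Phi_k\sharp m_k$ has a density.

We first check that discrete solutions exist, by the fixed point argument of~\cite{CSZ}.

\begin{theorem}\label{th:exist}
Assume {\rm(H1)--(H3)}, \eqref{eq:mesh}, and $\Dt\le\tau$. Then~\eqref{MFGD} has a solution.
\end{theorem}

\begin{proof}
Let $\mathfrak D$ be the set of curves, affine on each $[t_k,t_{k+1}]$, whose values are probability densities that are constant on the cells and vanish outside $B_R$. It is a nonempty, convex, and compact subset of a finite dimensional space, and $\mm^\Delta$ maps it into itself by Proposition~\ref{prop:lg}(i). By Brouwer's theorem, it suffices to prove that this map is continuous.

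Let $\mu_j\to\mu$ in $\mathfrak D$. Backward induction in~\eqref{eq:SL} shows that $v_{k,i}[\mu_j]\to v_{k,i}[\mu]$ for all $k$ and $i$. These values are uniformly bounded, so $D\rho_\eps*I[v_k[\mu_j]]$ converges pointwise by dominated convergence. Hence $\Phi_k[\mu_j]\to\Phi_k[\mu]$ pointwise. Suppose that $m_k[\mu_j]\to m_k[\mu]$ in $L^1$, as is the case for $k=0$. Then $\Phi_k[\mu_j]\sharp m_k[\mu_j]$ converges narrowly to $\Phi_k[\mu]\sharp m_k[\mu]$, which has a density by Lemma~\ref{lem:flow}. The masses of the cells therefore converge, and $m_{k+1}[\mu_j]\to m_{k+1}[\mu]$ in $L^1$. We conclude by induction on $k$.
\end{proof}

We can now prove the convergence theorem.

\begin{theorem}\label{th:main}
Assume {\rm(H1)--(H3)}, and let $\Delta_n=(\Dt_n,\Dx_n,\eps_n)\to0$ satisfy
\[
\Dx_n=o(\Dt_n)\qquad\text{and}\qquad\Dx_n=O(\eps_n^2).
\]
For $n$ large, let $m^n$ be any solution to $(\mathrm{MFG}^{\Delta_n})$ and set $v^n=v^{\Delta_n}[m^n]$. Then there is a solution $(v^*,m^*)$ to~\eqref{MFG} such that, along a subsequence, the following hold.
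\begin{enumerate}[\rm(i)]
\item $v^n\to v^*$ uniformly on compact subsets of $[0,T]\times\RR^d$.
\item $m^n\to m^*$ in $C([0,T];\PP)$, and also weakly in $L^\pp([0,T]\times\RR^d)$ if $\pp<\infty$, or weakly$^*$ if $\pp=\infty$. Moreover,
\begin{equation}\label{eq:Lp}
\|m^*(t)\|_{L^\pp(\RR^d)}\le C\|m_0^*\|_{L^\pp(\RR^d)}\quad\text{for all }t\in[0,T].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For $n$ large, \eqref{eq:mesh} holds with a fixed $c$, and $\Dt_n\le\tau$. Proposition~\ref{prop:lg} thus applies to $m^n=\mm^{\Delta_n}[m^n]$. By its assertions (i) and (ii) and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];\PP)$ to some $m^*$. Set $v^*=v[m^*]$. Proposition~\ref{prop:conv}(i), with $\mu_n=m^n$, gives (i).

Let $\qq\in[1,\infty[$ be the conjugate exponent of $\pp$, so that $L^\pp$ is the dual of $L^\qq$. By the Banach--Alaoglu theorem, a sequence that is bounded in $L^\pp$ and converges in the sense of distributions converges weakly$^*$ in $L^\pp$, and its limit obeys the same bound. By Proposition~\ref{prop:lg}(iii), this applies to $m^n$ on $[0,T]\times\RR^d$. For each $s\in[0,T]$, it also applies to $m^n(\lfloor s\rfloor_n)$ on $\RR^d$, where $\lfloor\cdot\rfloor_n$ refers to the $n$-th time grid, because $m^n(\lfloor s\rfloor_n)\to m^*(s)$ in $\PP$. This proves (ii), including~\eqref{eq:Lp}.

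It remains to verify~\eqref{eq:weak}. Fix $\varphi\in C_0^\infty(\RR^d)$ and $s\in[0,T]$. By Propositions~\ref{prop:hess}(ii) and~\ref{prop:conv}(ii) and dominated convergence,
\[
\big\langle D\varphi,D_pH(\cdot,D_xv^n(s,\cdot))\big\rangle\longrightarrow\big\langle D\varphi,D_pH(\cdot,D_xv^*(s,\cdot))\big\rangle\quad\text{in }L^\qq(\RR^d).
\]
Since $m^n(\lfloor s\rfloor_n)\to m^*(s)$ weakly$^*$ in $L^\pp(\RR^d)$, the inner integral in Proposition~\ref{prop:lg}(iv) converges to the inner integral in~\eqref{eq:weak}. It is bounded by $C\|D\varphi\|_\infty$, so dominated convergence in $s$ and $\Dx_n=o(\Dt_n)$ yield~\eqref{eq:weak}.
\end{proof}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item The hypotheses $\Dx_n=o(\Dt_n)$ and $\Dt_n=O(\eps_n^2)$ of~\cite[Theorem~5.2]{CSZ} imply those of Theorem~\ref{th:main}, which therefore contains that result. The converse fails: take $\eps_n=\Dt_n$ and $\Dx_n=\Dt_n^2$.
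\item Theorems~\ref{th:exist} and~\ref{th:main} show that~\eqref{MFG} has a solution. When it has only one, every subsequence has a further subsequence converging to it, so the whole sequence converges.
\end{enumerate}
\end{remark}

\appendix
\section{}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
The argument is the standard one, also given in the appendix of~\cite{CSZ}. Write $v=v[\mu]$. Since $L\ge\lambda|a|^2/4-C$, every control that costs no more than $\alpha=0$ satisfies $\|\alpha\|_{L^2}\le C$. By (H1) and (H2), the cost of a control with this bound is $C$-Lipschitz in the initial point. Hence $v(t,\cdot)$ is $C$-Lipschitz. As $L(x,\cdot)$ is convex, the direct method provides an optimal control $\alpha$, with trajectory $X$. Comparing it with staying at $X(s)$ during $[s,s+h]$, we get
\[
\int_s^{s+h}\big(L(X,\alpha)+F(X,\mu)\big)\dd r+v(s+h,X(s+h))=v(s,X(s))\le Ch+v(s+h,X(s)).
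\]
Therefore
\[
\frac\lambda4\int_s^{s+h}|\alpha|^2\dd r\le Ch+C\int_s^{s+h}|\alpha|\dd r .
\]
Lebesgue's differentiation theorem gives $\lambda|\alpha|^2/4\le C(1+|\alpha|)$ almost everywhere, and so $|\alpha|\le\Cb$ for a constant $\Cb$ independent of $(\mu,t,x)$. The equality in the first display, taken at $s=t$, then gives $|v(t,x)-v(t+h,x)|\le Ch$.
\end{proof}

\end{document}
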